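\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\allowdisplaybreaks

\title[The order of growth of Chern ratios]{The order of growth of the Chern ratios of nonsingular projective $n$-folds with ample canonical or anticanonical bundle}
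\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a nonsingular projective $n$-fold such that $K_X$ or $-K_X$ is ample, and also globally generated if the characteristic is positive. Du and Sun proved that the Chern ratios $c_\lambda/c_1^n$ lie in a bounded polyhedron depending only on $n$. We determine how fast the optimal bound grows with $n$. In characteristic $0$ it lies between $(n/3)^n$ and $(Cn\log n)^n$ for an absolute constant $C$, so it is $n^{n+o(n)}$. In the globally generated case it lies between $(n/3)^n$ and $(360n)^n$ in every characteristic. The proof rests on a lower bound for all the successive minima of an ample line bundle at every point, and on a twist which makes all exterior powers of the cotangent bundle nef at once.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The geography of algebraic varieties asks which Chern numbers occur in a given class of varieties. When $K_X$ or $-K_X$ is ample, the natural coordinates are the Chern ratios $c_\lambda/c_1^n$, where $\lambda=(\lambda_1,\dots,\lambda_r)$ is a partition of $n=\dim X$ and $c_\lambda=c_{\lambda_1}\cdots c_{\lambda_r}$. One wants to know whether these ratios fill a bounded region and, if so, how large it is.

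For $n=2$ over the complex numbers, the inequalities of Noether and Bogomolov-Miyaoka-Yau bound $c_2/c_1^2$ on both sides. For $n=3$ the question of boundedness was raised by Hunt (\cite{Hun}) and answered by Chang and Lopez (\cite{C-L}).

For arbitrary $n$, Du and Sun (\cite{D-S}) proved that the Chern ratios are bounded in characteristic $0$, and in positive characteristic if $\pm K_X$ is moreover globally generated. Li and Zheng (\cite{L-Z}) found sharp Chern class inequalities for very ample polarizations, and Lu and Xiao (\cite{L-X}) bounded the Chern numbers of every polarized complex manifold. As M\"uller notes in the introduction of \cite{Mul}, these works do not address the optimal value of the bound.

The inequalities of \cite{D-S} start from an integer $m$ such that $mK_X$ is very ample, and they bound twisted Chern numbers by $|(n+1)m+1|^n\,|c_1^n|$. In characteristic $0$, Han's linear bound for Fujita's freeness conjecture (\cite{Han}; see \cite{OAI} for the conjecture itself) supplies an $m$ of order $n^2$, and then this factor is $n^{3n+o(n)}$. In the globally generated case, or assuming Fujita's very ampleness conjecture, one has $m$ of order $n$, and the factor is $n^{2n+o(n)}$. We show that the true order of growth is $n^{n+o(n)}$, under exactly the hypotheses of \cite{D-S}.

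\vspace{.4cm}
\textbf{Main Theorem:} (see Theorem \ref{mainT} and Example \ref{hyp})

Let $X$ be a nonsingular projective variety of dimension $n\ge2$ over an algebraically closed field $\kappa$, and suppose that $L=K_X$ or $L=-K_X$ is ample. Let $\lambda\ne(1^n)$ be a partition of $n$, and let $k$ be the sum of its parts greater than $1$.
\begin{enumerate}
\item If $\kappa$ has characteristic $0$, then
\[\Big|\frac{c_\lambda}{c_1^n}\Big|\le\binom{n+k-1}{k}\,(2\cdot10^6\,n\log n)^k.\]
\item If $L$ is globally generated, then in every characteristic
\[\Big|\frac{c_\lambda}{c_1^n}\Big|\le\binom{n+k-1}{k}\,(90n)^k,\]
and in characteristic $0$ also $|c_\lambda/c_1^n|\le(720n)^k$.
\item If $X\subset\mathbb{P}^{n+1}$ is a hypersurface of degree $n+3$ or $n+1$, then $|c_\lambda/c_1^n|\ge(n/3)^k$.
\end{enumerate}

\vspace{.4cm}
In particular, let $C_n$ be the supremum of all $|c_\lambda/c_1^n|$ in characteristic $0$, and let $C_n'$ be the supremum in the globally generated case over any fixed $\kappa$. Then
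\begin{equation}\label{growth}
(n/3)^n\le C_n\le(8\cdot10^6\,n\log n)^n,\qquad (n/3)^n\le C_n'\le(360n)^n.
\end{equation}
Thus $\log C_n/(n\log n)\to1$. These estimates hold separately for Fano and for canonically polarized varieties, and they hold for the Euler number alone.

\begin{remark}
The proof uses neither the Gauss map nor any case of Fujita's conjectures. We consider the sum of the absolute values of the slopes of $\Omega_X$ on curves. We show that this single number controls all Chern numbers, and that it is $O(n\log n)$, or $O(n)$ in the globally generated case. We do not know whether the factor $\log n$ in (1) can be removed. The absolute constants have not been optimized, and for small $n$ the inequalities of \cite{D-S} give better numbers.
\end{remark}

Section 2 bounds the Chern numbers of a vector bundle by its slopes on curves, by integration over the flag bundle. Section 3 bounds the successive minima of an ample line bundle from below. In Section 4 we deduce the estimate for the slopes of $\Omega_X$ and prove the upper bounds. The lower bounds are in Section 5.

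\section{\textbf{Flag bundles and Schur classes}}

Throughout the paper $X$ is a nonsingular projective variety of dimension $n\ge2$ and $L$ is an ample line bundle on $X$. In this section the characteristic is arbitrary. We refer to \cite{Laz} for positivity and to \cite{Mac}, Chapter I, for symmetric functions.

For a vector bundle $E$ on $X$ put
\[\mu_L(E)=\sup\frac{\deg S-\deg Q}{\deg f^*L}.\]
The supremum is taken over all nonconstant morphisms $f:C\to X$ from nonsingular projective curves and all exact sequences of vector bundles
\begin{equation}\label{SQ}
0\to S\to f^*E\to Q\to0,
\end{equation}
where $S$ or $Q$ may be zero. It is finite, because $E$ and $E^*$ become globally generated after twisting by a power of $L$. Taking $S=0$ or $Q=0$ gives $|\deg f^*E|\le\mu_L(E)\deg f^*L$. Hence in (\ref{SQ}) we always have
\begin{equation}\label{nef}
\deg Q\ge-\mu_L(E)\deg f^*L.
\end{equation}
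So the twist of $E$ by the real class $\mu_L(E)L$ is nef.

\begin{lemma}\label{flag}
Let $E$ have rank $n$, let $C\subset X$ be a nonsingular curve, and let $\eta>0$. On some finite cover of $C$, the pull-back of $E$ has a complete flag of subbundles $E_i$ with $\sum_i|d_i|\le\mu_L(E)+\eta$. Here $d_i$ is the degree of $E_i/E_{i-1}$ divided by the degree of the pull-back of $L$.
\end{lemma}
\begin{proof}
Normalize all degrees as in the statement. If $V$ is a bundle of rank $2$ and degree $d$ on a cover of $C$, and $t>d/2$, then $\OO(1)-tL$ has negative square on $\mathbb{P}(V)$, so it is not nef. Therefore $V$ has a line subbundle of degree greater than $d-t$ on a further cover.

Fix $\eta'>0$. Choose $E_1,E_2,\dots$ successively, so that $d_i$ is within $\eta'$ of the supremum of the degrees of line subbundles of $E/E_{i-1}$ on all finite covers. The remark above, applied to $E_{i+1}/E_{i-1}$, gives $(d_i+d_{i+1})/2\le d_i+\eta'$. Let $p\ge0$ be maximal with $d_1,\dots,d_p\ge0$. Then $d_i\le2n\eta'$ for $i>p$, so
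\[\sum_i|d_i|\le\sum_{i\le p}d_i-\sum_{i>p}d_i+4n^2\eta'\le\mu_L(E)+4n^2\eta'.\qedhere\]
\end{proof}

We write $s_\nu$, $m_\nu$, $h_\nu$, $p_\nu$ for the Schur, monomial, complete and power sum symmetric functions, and $s_\nu(E)$, $p_\nu(E)$ for their values on the Chern roots of $E$. For a partition $\nu$ of $k\le n$ let
\[(n)_\nu=\prod_{i=1}^n\frac{(\nu_i+n-i)!}{(n-i)!}=\prod_{(i,j)\in\nu}(n+j-i).\]
For $E$ of rank $n$ and $a\in\mathbb{R}^n$ define the class
\[q_k(a)=k!\sum_{|\nu|=k}\frac{s_\nu(a)\,s_\nu(E)}{(n)_\nu}.\]

\begin{lemma}\label{moment}
Let $E$ have rank $n$ and let $\mu\ge\mu_L(E)$. Then $|q_k(a)L^{n-k}|\le(3\mu)^kL^n$ for $0\le k\le n$ and $a\in[-1,1]^n$.
\end{lemma}
\begin{proof}
By symmetry and continuity we may assume that $\mu$ and $a$ are rational and that $a_1>\dots>a_n$. Put $\widetilde q_k=\sum_i\binom ki q_i(a)(\mu L)^{k-i}$. Since $q_k(a)=\sum_i\binom ki\widetilde q_i(-\mu L)^{k-i}$, it suffices to prove for $1\le k\le n$ that
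\begin{equation}\label{qtilde}
0\le\widetilde q_kL^{n-k}\le(2\mu)^kL^n.
\end{equation}

Let $\pi:F\to X$ be the bundle of complete flags of $E$, of relative dimension $N=\binom n2$. Let $x_1+\dots+x_p$ be the first Chern class of the universal quotient of rank $p$, and put $P=\sum a_ix_i+\mu\pi^*L$. The vector $a$ is a convex combination of vectors of the form $(1,\dots,1,-1,\dots,-1)$. So $P$ is nef by the definition of $\mu_L(E)$.

The Gysin formula for $\pi$ gives
\[\pi_*e^{\sum a_ix_i}=\frac{\det(e^{a_ix_j})}{\prod_{i<j}(x_i-x_j)}=c(a)\sum_k\frac{q_k(a)}{k!},\qquad c(a)=\prod_{i<j}\frac{a_i-a_j}{j-i}>0.\]
The second equality follows from the Cauchy-Binet formula; it is the usual expansion of the Harish-Chandra-Itzykson-Zuber integral (\cite{I-Z}). Hence $\pi_*P^{N+k}/(N+k)!=c(a)\,\widetilde q_k/k!$.

Let $H=uL$ be very ample, and let $X_1\subset\dots\subset X_n=X$ be nonsingular subvarieties cut out by general members of $|H|$, with $\dim X_i=i$. For large divisible $t$ put $V_t=\pi_*\OO_F(tP)$. Asymptotic Riemann-Roch for nef divisors gives $\rk V_t\sim c(a)t^N$ and
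\begin{equation}\label{RR}
\lim_{t\to\infty}\frac{h^0(X_k,V_t)}{t^k\rk V_t}=\frac{u^{n-k}\,\widetilde q_kL^{n-k}}{k!}.
\end{equation}
This proves the lower bound in (\ref{qtilde}).

For the upper bound we restrict to a curve, as in the Le Potier-Simpson estimate. The bundle $V_t\otimes L^{-t\mu}$ is associated to $E$ by a representation of $GL_n$ whose weights lie in the convex hull of the permutations of $ta$, hence in $[-t,t]^n$. Apply Lemma \ref{flag} to $X_1$. On the resulting cover, $V_t$ is filtered by line bundles of normalized degree at most $t(2\mu+\eta)$. As $\eta$ is arbitrary, every line subsheaf of $V_t|_{X_1}$ has degree at most $2t\mu\ell$, where $\ell=L\cdot X_1=u^{n-1}L^n$. The restriction sequences now give
\begin{align*}
h^0(X_k,V_t)&\le\sum_{\beta\in\mathbb{N}^{k-1}}h^0\big(X_1,V_t(-|\beta|H)\big)\\
&\le\rk V_t\sum_{\beta\in\mathbb{N}^{k-1}}\max\{(2t\mu-u|\beta|)\ell+1,\,0\}\\
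&=\rk V_t\,\Big(\frac{\ell\,(2t\mu)^k}{u^{k-1}k!}+o(t^k)\Big).
\end{align*}
Comparison with (\ref{RR}) completes the proof.
\end{proof}

\begin{proposition}\label{chern}
Let $E$ have rank $n$ and let $\nu$ be a partition of $k\le n$. Then both $|p_\nu(E)L^{n-k}|$ and $|c_\nu(E)L^{n-k}|$ are at most
\[\binom{n+k-1}{k}\,\big(12\,\mu_L(E)\big)^kL^n.\]
\end{proposition}
\begin{proof}
Put $\mu=\mu_L(E)$. Define a linear form $\Psi$ on the symmetric functions of degree $k$ by $\Psi(s_\nu)=k!\,s_\nu(E)L^{n-k}/(n)_\nu$. By Cauchy's identity,
\[g(a):=q_k(a)L^{n-k}=\sum_{|\nu|=k}m_\nu(a)\Psi(h_\nu).\]
For $z$ in the closed unit polydisc of $\mathbb{C}^n$, the $k$-th Fourier coefficient of $\varphi\mapsto g(\operatorname{Re}(e^{i\varphi}z))$ is $2^{-k}g(z)$. So $|g(z)|\le(6\mu)^kL^n$ by Lemma \ref{moment}. The same bound then holds for the coefficients of $g$. Since $k\le n$, these include every $\Psi(h_\nu)$.

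By Newton's identity $p_j=jh_j-\sum_{i<j}h_{j-i}p_i$, the absolute values of the coefficients of $p_j$ in the basis $h_\nu$ have sum at most $2^j-1$. Therefore $|\Psi(p_\nu)|\le(12\mu)^kL^n$ for all $\nu$.

For $\sigma$ in the symmetric group $\mathfrak{S}_k$, let $p_\sigma$ be the power sum of its cycle type, and let $l(\sigma)$ be its number of cycles. We have $p_\sigma=\sum_\nu\chi^\nu(\sigma)s_\nu$. The central element $\sum_\tau n^{l(\tau)}\tau$ acts on the irreducible representation with character $\chi^\nu$ as the scalar $(n)_\nu$ (\cite{Juc}). It follows that
\[p_\sigma(E)L^{n-k}=\frac1{k!}\sum_{\tau\in\mathfrak{S}_k}n^{l(\tau)}\Psi(p_{\sigma\tau}).\]
Since $\sum_\tau n^{l(\tau)}/k!=\binom{n+k-1}{k}$, the bound for power sums follows. Finally, $c_j(E)$ is the average of $\operatorname{sgn}(\sigma)p_\sigma(E)$ over $\mathfrak{S}_j$. So $c_\nu(E)$ is a convex combination of classes $\pm p_{\nu'}(E)$ with $|\nu'|=k$.
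\end{proof}

\section{\textbf{Valuations and successive minima}}

In this section $\kappa=\mathbb{C}$, and $\gamma\ge0$ is an integer such that $\gamma L-K_X$ is nef.

By a \emph{valuation} we mean either $v=c\ord_F$, with $c>0$ real and $F$ a prime divisor over $X$, or the trivial valuation $v_0$. Let $A(v)$ be the log discrepancy of $v$, and let $d(v)$ be the dimension of its center on $X$. Thus $A(v_0)=0$ and $d(v_0)=n$.

For $1\le j\le n-d(v)$, let $\varepsilon_j(v)$ be the supremum of the numbers $t\ge0$ such that, for some $q\ge1$, the sections $s\in H^0(X,qL)$ with $v(s)\ge qt$ have a common zero locus of dimension less than $d(v)+j$. For the order of vanishing $\ord_x$ at a point, these are global versions of the successive minima of Ambro and Ito (\cite{A-I}), numbered in increasing order. Our aim is to show that $\varepsilon_j(\ord_x)\ge j/(900n+\gamma)$ at every point. For $j=1$ this is a bound for the Seshadri constant, and a better one follows from \cite{Han} by the argument of \cite{B-S}. What we need is the factor $j$.

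For real numbers $m>0$ and $t$, put
\[\rho_v(m,t)=\lim_{k\to\infty}k^{-n}\dim\Big(H^0(X,k_mL)\big/\{s:v(s)\ge kt\}\Big),\]
where $k_m$ is any sequence of integers with $k_m/k\to m$. This is $0$ for $t\le0$. For $t>0$ it equals $\big(m^nL^n-\vol(mL-\frac tcF)\big)/n!$ if $v=c\ord_F$, and $m^nL^n/n!$ if $v=v_0$. Define
\[Z_m(v)=\int_{\mathbb{R}}e^{-t}\rho_v(m,t)\,dt,\qquad\Phi_m(v)=\log Z_m(v)+A(v)-n.\]
Up to an additive constant, $\Phi_m$ is the analogue for $mL$ of the $H$-invariant of a Fano variety (\cite{De-Sz}, \cite{H-L}).

\begin{lemma}\label{basic}
Let $T_m(v)$ be the supremum of $m\,v(D)$ over all effective $\QQ$-divisors $D\sim_\QQ L$.
\begin{enumerate}
\item $\Phi_m(v)$ is nondecreasing in $m$.
\item $\Phi_m(v)\ge\Phi_m(v_0)+A(v)-T_m(v)$.
\item For fixed $m$, the function $\Phi_m$ is bounded below.
\item $\Phi_m(\ord_x)\le0$ for every closed point $x$.
\end{enumerate}
\end{lemma}
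\begin{proof}
For (1), multiply by a section which does not vanish on the center of $v$. For (2), note that $\rho_v(m,t)=m^nL^n/n!$ when $t>T_m(v)$. The multiplicities of the effective divisors $D\sim_\QQ L$ are bounded, so there is $\alpha\in(0,m]$ such that all pairs $(X,\alpha D)$ are klt (\cite{Laz}, Proposition 9.5.13). Then $T_\alpha(v)\le A(v)$, and $\Phi_m(v)\ge\Phi_\alpha(v)\ge\Phi_\alpha(v_0)$. This gives (3). Finally, $\rho_{\ord_x}(m,t)\le t^n/n!$ for $t>0$ and $A(\ord_x)=n$, which gives (4).
\end{proof}

We need two known facts about log canonical thresholds.

\begin{theorem}\label{known}
Let $Y\subset X$ be an irreducible subvariety of codimension $r\ge1$, and let $R=\OO_{X,Y}$.
\begin{enumerate}
\item (\cite{dF-E-M}, Theorem 1.1) If $\fa\subset R$ is primary to the maximal ideal, then $r!\length(R/\fa)\ge(r/\lct(\fa))^r$.
\item (\cite{J-M}, Section 2) If $\fb_\bullet$ is a nonzero graded sequence of ideals of $R$, then $\sup_kk\lct(\fb_k)=\inf_wA(w)/w(\fb_\bullet)$. Here $w(\fb_\bullet)=\inf_kw(\fb_k)/k$, and $w$ runs over the nontrivial valuations whose center contains $Y$.
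\end{enumerate}
\end{theorem}

If $v$ has center $Y$ of codimension $r\ge1$, we write $\fa_t=\{g\in\OO_{X,Y}:v(g)\ge t\}$ and $\vol(v)=\liminf_{t\to\infty}r!\length(\OO_{X,Y}/\fa_t)/t^r$. Since $\lct(\fa_t)\le A(v)/t$, we have $\vol(v)\ge(r/A(v))^r$, and hence
\begin{equation}\label{dfem}
\log\vol(v)+A(v)-r\ge0.
\end{equation}

The next lemma says that large successive minima force $Z_m$ to be large. For $v=\ord_x$ it is close to the theorem of Fulger and Lozovanu on simplices in infinitesimal Newton-Okounkov bodies (\cite{F-L}).

\begin{lemma}\label{lower}
Let $v\ne v_0$, $d=d(v)$, $r=n-d$ and $b>0$. Suppose that $\varepsilon_j(v)\ge j/b$ for $1\le j\le r$. Then for $0<a<m$,
\[Z_m(v)\ge\frac{a^d}{d!}\,\vol(v)\,\big(1-e^{-(m-a)/b}\big)^r.\]
\end{lemma}
\begin{proof}
Let $Y$ be the center of $v$ and let $R=\OO_{X,Y}$. By continuity we may increase $b$ slightly. We can then find $q$ such that $qL$ is very ample and, for each $j$, the sections of $qL$ with $v\ge qj/b$ have a common zero locus of dimension less than $d+j$. Choose general such sections $s_r,s_{r-1},\dots,s_1$, in this order. Their common zero locus has dimension at most $d$ and contains $Y$. Choose $s_0\in H^0(X,qL)$ not vanishing on $Y$ and put $f_j=s_j/s_0$. Then $\fq=(f_1,\dots,f_r)$ is primary to the maximal ideal of $R$, and $v(f_j)\ge qj/b$.

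Order $\mathbb{N}^r$ by degree and then lexicographically, and let $\alpha^+$ be the successor of $\alpha$. Let $\fq_\alpha$ be the ideal generated by the monomials $f^\beta$ with $\beta\succeq\alpha$. For $t\in\mathbb{R}$ let $n_t(\alpha)$ be the length of the module $(\fq_\alpha+\fa_t)/(\fq_{\alpha^+}+\fa_t)$, which is generated by $f^\alpha$. Multiplication by $f_j$ gives a surjection between such modules, so that
\[n_{t+qj/b}(\alpha+\mathbf{e}_j)\le n_t(\alpha),\]
where $\mathbf{e}_j$ is the $j$-th unit vector. Fix a large integer $k$ and put $w(\alpha)=\int_{\mathbb{R}}e^{-t}n_{kt}(\alpha)\,dt$. Then $w(\alpha+\mathbf{e}_j)\le e^{-qj/(bk)}w(\alpha)$.

Let $\mathbf{P}$ be the probability measure on $\mathbb{N}^r$ proportional to $\prod_je^{-\alpha_jqj/(bk)}$. It is a product measure, and $w/\mathbf{P}$ is nonincreasing in each coordinate. By Harris' inequality (\cite{Har}), two such functions are nonnegatively correlated under a product measure. We apply this to $w/\mathbf{P}$ and the indicator function of $\{|\alpha|\le l\}$, where $l=\lfloor k(m-a)/q\rfloor$, and obtain
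\begin{equation}\label{harris}
\int e^{-t}\length\frac{R}{\fq^{l+1}+\fa_{kt}}\,dt\ \ge\ \mathbf{P}(|\alpha|\le l)\int e^{-t}\length\frac{R}{\fa_{kt}}\,dt.
\end{equation}
As $k\to\infty$, the variable $q|\alpha|/(bk)$ converges in law to $\sum_{j\le r}\xi_j/j$, where the $\xi_j$ are independent standard exponential variables. This sum has the same law as $\max_j\xi_j$ (\cite{Ren}). Hence $\mathbf{P}(|\alpha|\le l)\to(1-e^{-(m-a)/b})^r$.

It remains to produce sections. Choose $u_1,\dots,u_h\in R$ such that the ideals $\fq+(u_i,\dots,u_h)$ give a composition series of $R/\fq$. After multiplying by units, we may assume that all $u_i$ lie in $s_0^{-c}H^0(X,cqL)$, for some $c$ independent of $k$. The ideals
\[\fa_{kt}+\fq_{\alpha^+}+f^\alpha(u_i,\dots,u_h),\qquad|\alpha|\le l,\]
filter $R/(\fq^{l+1}+\fa_{kt})$. Each successive quotient is either zero or isomorphic to the function field of $Y$. It is generated by $u_if^\alpha$, which comes from a section of $(l+c)qL$.

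Take these sections for the nonzero quotients, and multiply them by a maximal set of sections of $\lceil ka/q\rceil qL$ whose restrictions to $Y$ are linearly independent. This set has $(L^d\cdot Y)(ka)^d/d!+o(k^d)$ elements, and $L^d\cdot Y\ge1$. The products are linearly independent modulo $\fa_{kt}$, as one sees in the first quotient involved in a relation. They are sections of $k_mL$, where $k_m=(l+c+\lceil ka/q\rceil)q\sim km$. Now integrate against $e^{-t}$, use (\ref{harris}) and divide by $k^n$. The lemma follows from dominated convergence and Fatou's lemma.
\end{proof}

For the converse direction we use a standard consequence of the minimal model program.

\begin{lemma}\label{mmp}
Let $\Delta$ be an effective $\QQ$-divisor such that $(X,\Delta)$ is klt at the generic point of an irreducible subvariety $Y$. Then there is an effective $D\sim_\QQ K_X+\Delta+2nL$ whose support does not contain $Y$, such that $v(D)\ge v(\Delta)-A(v)$ for every valuation $v$.
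\end{lemma}
\begin{proof}
On a log resolution $W\to X$, write the pull-back of $K_X+\Delta$ as $K_W+B$. Let $\Theta$ be the part of $B$ with coefficients in $(0,1)$. By \cite{B-C-H-M}, Theorem 1.2, the klt pair $(W,\Theta)$ has a minimal model $\pi:X'\to X$ over $X$. Let $B'$ and $\Theta'$ be the images of $B$ and $\Theta$ on $X'$. Then $(X',\Theta')$ is $\QQ$-factorial and klt, $K_{X'}+\Theta'$ is $\pi$-nef, and
\[\pi^*(K_X+\Delta)=K_{X'}+\Theta'+\Gamma,\qquad\Gamma=B'-\Theta'.\]
Since $-\Gamma$ is $\pi$-nef and $\pi_*\Gamma\ge0$, the negativity lemma gives $\Gamma\ge0$ (\cite{K-M}, Lemma 3.39). So all components of $\Gamma$ have coefficient at least $1$ in $B'$, and $Y\not\subset\pi(\operatorname{Supp}\Gamma)$. As $(X',\Theta')$ is klt, we have $v(\Gamma)\ge v(\Delta)-A(v)$.

Every $(K_{X'}+\Theta')$-negative extremal ray is spanned by a curve $C$ with $(K_{X'}+\Theta')\cdot C\ge-2n$ (\cite{K-M}, Theorem 3.7). Such a curve is not contracted by $\pi$, so $\pi^*L\cdot C\ge1$. Therefore $P=K_{X'}+\Theta'+2n\pi^*L$ is nef, and it is semiample by the base point free theorem (\cite{K-M}, Theorem 3.3). Choose a point of $\pi^{-1}(Y)$ outside $\operatorname{Supp}\Gamma$, and an effective $P'\sim_\QQ P$ avoiding it. Then $D=\pi_*(P'+\Gamma)$ satisfies $\pi^*D=P'+\Gamma$ and has the required properties.
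\end{proof}

\begin{proposition}\label{gap}
Let $1\le j\le n-d(v)$ and $m,g>0$. Suppose that $\Phi_m(w)\ge\Phi_m(v)+g$ for every valuation $w$ with $d(w)\ge d(v)+j$. Then
\[\varepsilon_j(v)\ge\frac{g}{m+2n+\gamma}.\]
\end{proposition}
\begin{proof}
Decreasing $g$ slightly, we may assume that the hypothesis holds with strict inequality. Put $t_0=A(v)+g$. The hypothesis for $w=v_0$ and Lemma \ref{basic}(2) give $t_0<T_m(v)$. For $w\ne v_0$ let
\[\sigma_w(t)=\inf\{m\,w(D):\ 0\le D\sim_\QQ L,\ m\,v(D)\ge t\}.\]
This function is nondecreasing. It is finite and convex on $(-\infty,T_m(v))$, and $\sigma_w(0)=0$.

We claim that $\sigma_w(t_0)\le A(w)$ whenever $d(w)\ge d(v)+j$. Suppose not. Then a supporting line of $\sigma_w$ at $t_0$ has positive slope. Rescaling $w$ multiplies $\sigma_w$ and $A(w)$ by the same factor, so we may assume that this slope is $1$. With $\tau=\sigma_w(t_0)-t_0$ we get $m\,w(D)\ge m\,v(D)+\tau$ for all effective $D\sim_\QQ L$. Thus $\rho_w(m,t+\tau)\le\rho_v(m,t)$ for all real $t$, and $Z_m(w)\le e^{-\tau}Z_m(v)$. Hence
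\[\Phi_m(w)\le\Phi_m(v)+g+A(w)-\sigma_w(t_0)<\Phi_m(v)+g,\]
a contradiction. This proves the claim.

Let $Y$ be an irreducible subvariety of dimension at least $d(v)+j$, and let $0<m'<m<m''$ with $m',m''$ rational. Let $\fb_k\subset\OO_{X,Y}$ be the base ideal of the sections of $kL$ with $v\ge kt_0/m$. If the center of $w$ contains $Y$, then $w(\fb_\bullet)=\sigma_w(t_0)/m\le A(w)/m$. By Theorem \ref{known}(2), we have $k\lct(\fb_k)>m'$ for some $k>m'$. Let $\Delta$ be $m'/k$ times the divisor of a general one of these sections. Then $\Delta\sim_\QQ m'L$, $v(\Delta)\ge m't_0/m$, and $(X,\Delta)$ is klt at the generic point of $Y$ (\cite{Laz}, Proposition 9.2.26). When $Y=X$, such a $\Delta$ exists simply because $t_0<T_m(v)$.

Apply Lemma \ref{mmp}, and add a general effective $\QQ$-divisor in the ample class $(m''-m'+\gamma)L-K_X$. We obtain a section $s$ of some $qL$, not vanishing on $Y$, with
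\[\frac{v(s)}q\ge\frac{m't_0/m-A(v)}{m''+2n+\gamma}.\]
The right hand side tends to $g/(m+2n+\gamma)$ as $m',m''\to m$. Fix $t$ below this limit, and let $B_q$ be the common zero locus of the sections of $qL$ with $v\ge qt$. We have shown that $\bigcap_qB_q$ has dimension less than $d(v)+j$. Since $B_{qq'}\subset B_q$, this intersection equals some $B_q$.
\end{proof}

We now combine Lemma \ref{lower} and Proposition \ref{gap} by a maximum principle, using $n$ different values of $m$ at the same time.

\begin{theorem}\label{minima}
Let $b=900n+\gamma$. Then $\varepsilon_j(\ord_x)\ge j/b$ for every closed point $x\in X$ and every $1\le j\le n$.
\end{theorem}
\begin{proof}
For integers $1\le s\le n$ and $0\le d\le s$ put
\[\ell_s=\log(6n/s),\qquad m_s=b\,\ell_s,\qquad G(s,d)=d(\ell_s+4)-s.\]
Then $m_s>b$, and $m_s$ decreases with $s$. Since $b\ge2n+\gamma$ and $b\ge6e^5n$, we have
\begin{equation}\label{bprop}
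m_s+2n+\gamma\le b(\ell_s+1),\qquad\log\frac{b^d}{d!}-d\ge d(\ell_s+4).
\end{equation}
Let $\delta\ge0$ be the least number such that $\Phi_{m_s}(v)\ge G(s,d(v))-\delta$ for all $s$ and all $v$ with $d(v)\le s$. It is finite by Lemma \ref{basic}(3). We first note that
\begin{equation}\label{barrier}
\Phi_{m_s}(w)\ge G(s,d)-\delta\qquad\text{whenever }d\le s\text{ and }d\le d(w).
\end{equation}
Indeed, let $d'=d(w)$. If $d'\le s$, this holds because $G$ increases in its second variable. If $d'>s$, then $\Phi_{m_s}(w)\ge\Phi_{m_{d'}}(w)\ge G(d',d')-\delta\ge G(s,s)-\delta$, because $t(\log(6n/t)+3)$ increases on $(0,n]$.

We claim that $\delta=0$. Otherwise there are $s$ and $v$, with $d=d(v)\le s$, such that
\begin{equation}\label{bad}
\Phi_{m_s}(v)<G(s,d)-\max\{0,\delta-1\}.
\end{equation}
Here $v\ne v_0$, since $\Phi_{m_n}(v_0)\ge\log(b^n/n!)-n\ge G(n,n)$ by (\ref{bprop}). Let $1\le j\le n-d$ and put $s'=\min\{s+j,n\}$, so that $d+j\le s'$. If $d(w)\ge d+j$, then (\ref{barrier}), (\ref{bad}) and Lemma \ref{basic}(1) give
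\begin{align*}
\Phi_{m_{s'}}(w)-\Phi_{m_{s'}}(v)&\ge G(s',d+j)-G(s,d)-1\\
&=j(\ell_{s'}+4)-d\log(s'/s)-(s'-s)-1\\
&\ge j(\ell_{s'}+1).
\end{align*}
In the last step we used $d\log(s'/s)\le dj/s\le j$. By Proposition \ref{gap} and (\ref{bprop}), it follows that $\varepsilon_j(v)\ge j/b$ for all $j$.

Now apply Lemma \ref{lower} with $m=m_s$ and $a=b$. We have $e^{-(m_s-b)/b}=es/(6n)<1/2$. Using (\ref{dfem}), (\ref{bprop}) and the inequality $\log(1-y)\ge-2y$ for $0\le y\le1/2$, we find
\[\Phi_{m_s}(v)\ge\log\frac{b^d}{d!}-d+(n-d)\log\Big(1-\frac{es}{6n}\Big)\ge d(\ell_s+4)-\frac{es}3\ge G(s,d).\]
This contradicts (\ref{bad}), so $\delta=0$.

By (\ref{barrier}) and Lemma \ref{basic}(4), every $w$ with $d(w)\ge j$ now satisfies
\[\Phi_{m_j}(w)\ge G(j,j)\ge\Phi_{m_j}(\ord_x)+j(\ell_j+1).\]
The theorem follows from Proposition \ref{gap} and (\ref{bprop}).
\end{proof}

\section{\textbf{Upper bounds on the Chern ratios}}

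To estimate $\mu_L(\Omega_X)$ we compute the degrees of bundles of jets along a curve, as in the classical Pl\"ucker formulas. The subbundle and the quotient in (\ref{SQ}) receive different weights.

\begin{proposition}\label{slopes}
Let $\gamma\ge0$ be an integer such that $\gamma L-K_X$ is nef.
\begin{enumerate}
\item If $L$ is globally generated, then $\mu_L(\Omega_X)\le3\gamma+4(n+1)$ in every characteristic.
\item If $\kappa=\mathbb{C}$, then $\mu_L(\Omega_X)\le6\gamma+24(900n+\gamma)\log(24n^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\mu=\mu_L(\Omega_X)$. Consider a sequence (\ref{SQ}) for $E=\Omega_X$, and write $p=\rk S$, $\ell=\deg f^*L$ and $\theta=(\deg Q+\frac12\deg S)/\ell$. Then
\begin{equation}\label{theta}
\frac{\deg S-\deg Q}{\ell}=\frac{3\deg f^*K_X}{\ell}-4\theta\le3\gamma-4\theta.
\end{equation}

Let $I$ be the ideal of the graph of $f$ in $C\times X$, so that $I/I^2=f^*\Omega_X$. Let $I_S\subset I$ be the inverse image of $S$, and put $J_j=\sum_{i+2l\ge j}I^iI_S^l$. Locally on $C$, the completion of $C\times X$ along the graph has structure sheaf $\OO_C[[y_1,\dots,y_{n-p},z_1,\dots,z_p]]$, where the $z_i$ lift a frame of $S$. The ideal $J_j$ is generated by the monomials of weight at least $j$, where the $y_i$ have weight $1$ and the $z_i$ have weight $2$.

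Fix $m,t>0$. For a large integer $k$ put $k_m=\lceil km\rceil$, $j=\lceil kt\rceil$ and
\[\mathscr{P}=\mathrm{pr}_{1*}\big(\mathrm{pr}_2^*L^{k_m}\otimes\OO_{C\times X}/J_j\big).\]
This vector bundle on $C$ has a filtration with quotients $\Sym^iQ\otimes\Sym^lS\otimes f^*L^{k_m}$ for $i+2l<j$. Its rank is $k^n\rho(t)+o(k^n)$, where $\rho(t)=t^n/(2^pn!)$. Among the monomials of weight less than $j$, the average exponent of each $y_i$ is asymptotic to $kt/(n+1)$, and that of each $z_i$ is half as large. Hence
\begin{equation}\label{degP}
\deg\mathscr{P}=k^{n+1}\ell\,\rho(t)\Big(m+\frac{t\theta}{n+1}\Big)+o(k^{n+1}).
\end{equation}

Fix a point $c\in C$ and let $x=f(c)$. The weights define a monomial valuation $v\ge\ord_x$ with center $x$ and $\vol(v)=2^{-p}$. The fiber at $c$ of the evaluation map
\[\mathrm{ev}:H^0(X,k_mL)\otimes\OO_C\to\mathscr{P}\]
is the map $H^0(X,k_mL)\to\OO_{X,x}/\{v\ge kt\}$.

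(1) The morphism defined by $|L|$ is finite. So there are $s_0,\dots,s_n\in H^0(X,L)$ with $s_0(x)\ne0$, such that the $s_i/s_0$ for $i\ge1$ generate an ideal $\fq$ primary to the maximal ideal of $\OO_{X,x}$. Choose $l_0$ such that $H^0(X,l_0L)$ maps onto $\OO_{X,x}/\fq$. Then $H^0(X,(l+l_0)L)$ maps onto $\OO_{X,x}/\fq^{l+1}$ for every $l\ge0$. It follows that $\mathrm{ev}$ is generically surjective if $t<m$ and $k$ is large, and then $\deg\mathscr{P}\ge0$. Letting $k\to\infty$ and then $t\to m$ in (\ref{degP}), we get $\theta\ge-(n+1)$. Now use (\ref{theta}).

(2) Let $\mathscr{G}\subset\mathscr{P}$ be the saturation of the image of $\mathrm{ev}$. Then $\deg\mathscr{G}\ge0$ and $\rk\mathscr{G}\ge k^n\rho_v(m,t)+o(k^n)$. Since $I^j\subset J_j$, the bundle $\mathscr{P}/\mathscr{G}$ is a quotient of an iterated extension of the bundles $\Sym^if^*\Omega_X\otimes f^*L^{k_m}$ with $i<j$. By (\ref{nef}), its twist by $j\mu f^*L$ is nef. Therefore $\deg\mathscr{P}\ge-j\mu\ell\rk(\mathscr{P}/\mathscr{G})$, and (\ref{degP}) gives
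\begin{equation}\label{error}
-\theta\le\frac{(n+1)m}{t}+(n+1)\mu\,\zeta(t),\qquad\zeta(t)=1-\frac{\rho_v(m,t)}{\rho(t)}\in[0,1].
\end{equation}

Take $b=900n+\gamma$ and $m=b\log(24n^2)$. Since $v\ge\ord_x$, Theorem \ref{minima} gives $\varepsilon_i(v)\ge i/b$ for all $i$. Lemma \ref{lower}, with $a\to0$, then gives
\[2^pZ_m(v)\ge(1-e^{-m/b})^n\ge1-\frac1{24n}.\]
So $\zeta$ has mean at most $1/(24n)$ for the probability measure $e^{-t}t^n\,dt/n!$ on $(0,\infty)$. The mean of $1/t$ is $1/n$, so the set $\{t>n/2\}$ has measure at least $1/2$. Hence there is $t>n/2$ with $\zeta(t)\le1/(12n)$. For this $t$, (\ref{error}) gives $-\theta\le3m+\mu/8$. Taking the supremum in (\ref{theta}), we obtain $\mu\le3\gamma+12m+\mu/2$. As $\mu$ is finite, $\mu\le6\gamma+24m$.
\end{proof}

Propositions \ref{chern} and \ref{slopes} bound the numbers $c_\nu(X)L^{n-|\nu|}$ for an arbitrary polarization. We now specialize to $L=\pm K_X$.

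\begin{theorem}\label{mainT}
Let $X$ be a nonsingular projective variety of dimension $n\ge2$ over an algebraically closed field $\kappa$, and suppose that $L=K_X$ or $L=-K_X$ is ample. Let $\lambda\ne(1^n)$ be a partition of $n$, and let $k$ be the sum of its parts greater than $1$. Then $|c_\lambda/c_1^n|$ is at most
\begin{enumerate}
\item[(a)] $\binom{n+k-1}{k}(2\cdot10^6\,n\log n)^k$, if $\kappa$ has characteristic $0$;
\item[(b)] $\binom{n+k-1}{k}(90n)^k$, if $L$ is globally generated;
\item[(c)] $(720n)^k$, if both conditions hold.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\nu$ consist of the parts of $\lambda$ greater than $1$. Then
\[|c_\lambda/c_1^n|=|c_\nu(\Omega_X)L^{n-k}|/L^n,\]
and we may take $\gamma=1$ in Proposition \ref{slopes}. In case (a) we may assume that $\kappa=\mathbb{C}$ by the Lefschetz principle, and then
\[12\mu_L(\Omega_X)\le72+288(900n+1)\log(24n^2)\le2\cdot10^6\,n\log n.\]
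In case (b) we have $12\mu_L(\Omega_X)\le12(4n+7)\le90n$. Both cases now follow from Proposition \ref{chern}.

For (c), let $X'$ be the intersection of $n-k$ general members of $|L|$. It is a nonsingular variety of dimension $k\ge2$ by Bertini's theorem. By adjunction, Proposition \ref{slopes}(1) applies to $X'$ with $\gamma=n-k+1$, and gives $12\mu_L(\Omega_{X'})\le12(3n+k+7)\le90n$. The conormal sequence gives
\[p_i(\Omega_X)|_{X'}=p_i(\Omega_{X'})+(n-k)(-L)^i.\]
So for every partition $\nu'$ of $k$, the number $p_{\nu'}(\Omega_X)L^{n-k}$ expands as a sum of at most $2^k$ terms. By Proposition \ref{chern} on $X'$, each term has absolute value at most $4^k(90n)^kL^n$. Since $c_\nu$ is a convex combination of the classes $\pm p_{\nu'}$, this proves (c).
\end{proof}

\begin{corollary}
Let $X$ be as in Theorem \ref{mainT}. Put $M=8\cdot10^6\,n\log n$ in case (a) and $M=360n$ in case (b). Then
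\[|\chi_{top}(X)|\le M^n\,|K_X^n|\qquad\text{and}\qquad|\chi(X,\OO_X)|\le M^n\,|K_X^n|.\]
\end{corollary}
\begin{proof}
Since $\binom{2n-1}{n}\le4^n$, the proof above shows that $|c_n|$ and all $|p_\nu(T_X)|$ with $|\nu|=n$ are at most $M^nL^n$. The logarithm of the Todd class is $\sum_it_ip_i(T_X)$ with $|t_i|\le1/i$. So the coefficients of $\mathrm{td}_n$ in the basis $p_\nu$ are dominated by those of $h_n$, which have sum $1$. Now apply the Hirzebruch-Riemann-Roch theorem.
\end{proof}

\section{\textbf{Lower bounds on the Chern ratios}}

\begin{example}\label{hyp}
Let $X\subset\mathbb{P}^{n+1}$ be a nonsingular hypersurface of degree $d=n+3$ or $d=n+1$, in any characteristic, and let $H$ be the hyperplane class. Then $K_X=H$ or $K_X=-H$, respectively, and $c(\Omega_X)=(1-H)^{n+2}/(1-dH)$. Thus
\[c_j(\Omega_X)=(dH)^j\sum_{i=0}^j(-1)^it_i,\qquad t_i=\binom{n+2}{i}d^{-i}.\]
For $i\ge2$ we have $t_{i+1}\le t_i/3$. So for $j\ge2$ the alternating sum is at least $1-t_1+\frac23t_2$.

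For $d=n+1$ this number equals $\frac{n-1}{3(n+1)}$. For $d=n+3$ it is at least $\frac{(n+1)(n+2)}{3(n+3)^2}$. In both cases it is at least $1/9$. Hence for $j\ge2$ the coefficient of $H^j$ in $c_j(\Omega_X)$ is at least $(d/3)^j$, and therefore
\[\Big|\frac{c_\lambda}{c_1^n}\Big|\ge(n/3)^k.\]
This proves part (3) of the Main Theorem. Taking $\lambda=(n)$ and using Theorem \ref{mainT}, we obtain (\ref{growth}).
\end{example}

\begin{remark}
The estimates also describe the region one coordinate at a time. In the globally generated case in characteristic $0$, the supremum of $|c_\lambda/c_1^n|^{1/k}$ lies between $n/3$ and $720n$ for every $\lambda\neq(1^n)$. In the other cases, since $\binom{n+k-1}{k}\le(2en/k)^k$, this supremum is $n^{1+o(1)}$ whenever $\log k\sim\log n$. For smaller $k$ the binomial factor leaves a gap between our upper and lower bounds in those cases.
\end{remark}

\begin{thebibliography}{B-C-H-M}

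\bibitem[A-I]{A-I} F. Ambro, A. Ito: \emph{Successive minima of line bundles}, arXiv:1901.09341.

\bibitem[B-S]{B-S} T. Bauer, T. Szemberg: \emph{On the Seshadri constants of adjoint line bundles}, arXiv:1011.0979.

\bibitem[B-C-H-M]{B-C-H-M} C. Birkar, P. Cascini, C. Hacon, J. McKernan: \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405-468.

\bibitem[C-L]{C-L} M.-C. Chang, A. Lopez: \emph{A linear bound on the Euler number of threefolds of Calabi-Yau and of general type}, Manuscripta Math. 105 (2001), 47-67.

\bibitem[dF-E-M]{dF-E-M} T. de Fernex, L. Ein, M. Musta\c{t}\u{a}: \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. 13 (2004), 603-615.

\bibitem[De-Sz]{De-Sz} R. Dervan, G. Sz\'ekelyhidi: \emph{The K\"ahler-Ricci flow and optimal degenerations}, J. Differential Geom. 116 (2020), 187-203.

\bibitem[D-S]{D-S} R. Du, H. Sun: \emph{Inequalities of Chern classes on nonsingular projective $n$-folds of Fano and general type with ample canonical bundle}, arXiv:1712.03458.

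\bibitem[F-L]{F-L} M. Fulger, V. Lozovanu: \emph{Infinitesimal successive minima, partial jets and convex geometry}, arXiv:2503.11042.

\bibitem[Han]{Han} Jingjun Han: \emph{A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574.

\bibitem[H-L]{H-L} Jiyuan Han, C. Li: \emph{Algebraic uniqueness of K\"ahler-Ricci flow limits and optimal degenerations of Fano varieties}, Geom. Topol. 28 (2024), 539-592.

\bibitem[Har]{Har} T. E. Harris: \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960), 13-20.

\bibitem[Hun]{Hun} B. Hunt: \emph{Complex manifold geography in dimension 2 and 3}, J. Differential Geom. 30 (1989), 51-153.

\bibitem[I-Z]{I-Z} C. Itzykson, J.-B. Zuber: \emph{The planar approximation. II}, J. Math. Phys. 21 (1980), 411-421.

\bibitem[J-M]{J-M} M. Jonsson, M. Musta\c{t}\u{a}: \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier 62 (2012), 2145-2209.

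\bibitem[Juc]{Juc} A.-A. A. Jucys: \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. 5 (1974), 107-112.

\bibitem[K-M]{K-M} J. Koll\'ar, S. Mori: \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz]{Laz} R. Lazarsfeld: \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[L-Z]{L-Z} P. Li, F. Zheng: \emph{Chern class inequalities on polarized manifolds and nef vector bundles}, Int. Math. Res. Not. (2022), no. 8, 6262-6288.

\bibitem[L-X]{L-X} X. Lu, J. Xiao: \emph{The inequalities of Chern classes and Riemann-Roch type inequalities}, Adv. Math. 458 (2024), 109982.

\bibitem[Mac]{Mac} I. G. Macdonald: \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Mul]{Mul} N. M\"uller: \emph{Characterising ball quotients through their (higher) Chern numbers}, arXiv:2602.05509.

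\bibitem[OAI]{OAI} OpenAI: \emph{Fujita's freeness conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem[Ren]{Ren} A. R\'enyi: \emph{On the theory of order statistics}, Acta Math. Acad. Sci. Hungar. 4 (1953), 191-231.

\end{thebibliography}
\end{document}
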